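\documentclass[a4paper,12pt]{amsart}
\usepackage{times,a4wide,amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal O}
\newcommand{\YY}{\mathcal Y}
\newcommand{\WW}{\mathcal W}
\newcommand{\sm}{\Delta^{\rm sm}}
\DeclareMathOperator{\Gr}{Gr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{introthm}{Theorem}
\newtheorem*{introprop}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{convention}{Conventions}

\begin{document}

\title{Algebraic cycles and double lines on Gushel--Mukai fivefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of Laterveer's theorem that every Gushel--Mukai fivefold has a multiplicative Chow--K\"unneth decomposition. The geometric input is that a quadric section of $\Gr(2,5)$ is covered by lines along which it is tangent to a plane of the Grassmannian.
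\end{abstract}

\keywords{Chow ring, multiplicative Chow--K\"unneth decomposition, small diagonal, Gushel--Mukai variety}
\subjclass[2020]{14C15, 14C25, 14J45}

\maketitle

\section{Introduction}

Let $A^\ast(X)$ be the Chow ring, with rational coefficients, of a smooth complex projective variety $X$. This ring can be enormous, and yet products in it are sometimes tightly constrained. The model statement concerns K3 surfaces:

\begin{theorem}[Beauville--Voisin \cite{BV}]
On a projective K3 surface $S$, the class $c_2(S)$ and all products of two divisors lie in a single one-dimensional subspace of $A^2(S)$.
\end{theorem}

Beauville \cite{Beau} suggested that such results come from a second grading on the Chow ring. A {\em multiplicative Chow--K\"unneth\/} (MCK) {\em decomposition\/}, as defined by Shen--Vial \cite{SV}, is a system of projectors that produces such a grading. The purpose of this note is to give a new proof of the following result of Laterveer \cite{Lat}:

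\begin{introthm}[=Theorem \ref{main}]
Every Gushel--Mukai fivefold, ordinary or special, admits an MCK decomposition.
\end{introthm}

The proof in \cite{Lat} has two halves. The first shows that homologically trivial cycles of dimension $\le 1$ vanish. It uses rational connectedness, Debarre--Kuznetsov's work on the intermediate Jacobian \cite{DK2}, and Voisin's technique of spreading out cycles. The second half uses the Bloch--Srinivas argument to compare the motive with that of a curve, and then establishes the Franchetta property for the universal family and its square. Zhou has since computed the integral Chow groups \cite{Zhou} (cf.\ also \cite{FM}), and this can replace the first half. More recently, Xu has obtained a criterion for multiplicativity from a theory of isogenous correspondences \cite[Theorem 4.11]{Xu}. Odd-dimensional Gushel--Mukai varieties, including threefolds, are treated in \cite[Example 4.14]{Xu}, and sixfolds in \cite[Theorem 3.6]{Xu2}.

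We use none of these results or techniques. An ordinary Gushel--Mukai fivefold is a smooth quadric section of $\Gr(2,5)$, and we work directly on the powers of one such variety:

\begin{introprop}[=Proposition \ref{small}]
Let $Y\subset\Gr(2,5)$ be an ordinary Gushel--Mukai fivefold. For $k<2m$, the group $A_k(Y^m)$ is spanned by exterior products of a class restricted from $\Gr(2,5)$, placed on one of the factors, with a class on the remaining factors.
\end{introprop}

The small diagonal is a cycle of dimension $5<6$ on $Y^3$, so the proposition applies to it, and the theorem follows quickly. The proposition itself comes from linear algebra, the projective bundle formula and one equality of divisors. Besides basic intersection theory, we need only the Lefschetz theorems, and one specialization to reach the special fivefolds.

The use of linear spaces that meet a hypersurface in a multiple hyperplane is not new. It goes back to Roitman for $0$-cycles, and was developed by Esnault--Levine--Viehweg \cite{ELV}, Otwinowska \cite{Ot} and Hirschowitz--Iyer \cite{HI}; cf.\ also Mboro \cite{Mb} for cubics. Our contribution is to observe that this method applies inside $\Gr(2,5)$, and that when run with an arbitrary parameter space it controls the small diagonal. From \cite{Lat} we keep the choice of projectors, the treatment of the hyperplane class, the idea of concluding by a dimension count, and the reduction to the ordinary case.

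\begin{convention}
Schemes are quasi-projective over $\C$, and may be singular or reducible. Chow groups and cohomology have rational coefficients. We write $A_k$ for classes of dimension $k$, and $A^k$ for classes of codimension $k$ on a smooth variety. The degree of a class of positive dimension is $0$. A morphism and its product with an identity map are denoted by the same letter.
\end{convention}

\section{Preliminaries}

\subsection{Gushel--Mukai fivefolds}

Let $V$ be a vector space of dimension $5$, let $G:=\Gr(2,V)\subset\PP(\wedge^2V)$, and let $CG\subset\PP(\C\oplus\wedge^2V)$ be the cone over $G$.

\begin{definition}[\cite{DK}]
A {\em Gushel--Mukai fivefold\/} is a smooth five-dimensional intersection $Y=CG\cap H\cap Q$, with $H$ a hyperplane and $Q$ a quadric. It is {\em special\/} if $H$ passes through the vertex of the cone, and {\em ordinary\/} otherwise.
\end{definition}

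The tangent space of $CG$ at the vertex has dimension $10$, so the smooth variety $Y$ avoids the vertex, and projection defines a morphism $Y\to G$. In the ordinary case this morphism is an embedding
\[ \iota\colon\ Y=G\cap\{q=0\}\ \hookrightarrow\ G\ ,\]
where $q$ is a quadratic form on $\wedge^2V$. We then write $h$ for the hyperplane class, and
\[ R^\ast:=\iota^\ast A^\ast(G)\ \subset\ A^\ast(Y)\ .\]

\begin{lemma}\label{coh}
Let $Y$ be ordinary. The only odd cohomology of $Y$ is $H^5(Y)$. The cycle class map $R^j\to H^{2j}(Y)$ is surjective for all $j$, and bijective for $j\ne4$.
\end{lemma}

\begin{proof}
We have $A^\ast(G)=H^\ast(G)$. The restriction $H^i(G)\to H^i(Y)$ is bijective for $i<5$ by weak Lefschetz, hence surjective for $i>5$ by hard Lefschetz. For $j=0,\dots,5$, the spaces $A^j(G)$ have dimensions $1,1,2,2,2,1$. By Poincar\'e duality, the spaces $H^{2j}(Y)$ then have dimensions $1,1,2,2,1,1$.
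\end{proof}

Consider pairs $(\ell,\Pi)$ consisting of a line and a plane with $\ell\subset\Pi\subset G$. Call such a pair {\em tangent\/} if $\ell$ and $\Pi$ are orthogonal for the bilinear form of $q$. This means that $\Pi\cap Y$ is either the double line $2\ell$ or the whole of $\Pi$.

\begin{lemma}\label{cover}
Let $Y$ be ordinary. For every $y\in Y$ there is a tangent pair $(\ell,\Pi)$ with $y\in\ell$.
\end{lemma}

\begin{proof}
Let $U\subset V$ be the two-dimensional subspace corresponding to $y$, and choose a complement $U'$. For $[v]\in\PP(U)$, put
\[ K_v:=v\wedge V=\wedge^2U\oplus(v\wedge U')\ .\]
Then $\PP(K_v)$ is a $\PP^3$ contained in $G$ and passing through $y$. The $K_v$ form the vector bundle $\OO\oplus\OO(-1)^{\oplus3}$ on $\PP(U)\cong\PP^1$. This bundle is not isomorphic to its dual, so $q\vert_{K_v}$ is degenerate for some $v$.

Fix such a $v$, and a point $z\in\PP(K_v)$ in the kernel of $q\vert_{K_v}$. If $y\neq z$, put $w:=y$; otherwise, let $w$ be any point of $Y\cap\PP(K_v)$ other than $z$. The line $\ell$ joining $z$ and $w$ contains $y$. Its orthogonal in $\PP(K_v)$ equals the orthogonal of $w$, so it has dimension $\ge2$ and contains $\ell$. Take for $\Pi$ a plane through $\ell$ in this orthogonal.
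\end{proof}

(The quadrics $Y\cap\PP(K_v)$ are fibres of the first quadric fibration of \cite[Section 4]{DK}.)

\subsection{MCK decomposition}

\begin{definition}[Murre \cite{Mur}, Shen--Vial \cite{SV}]
Let $X$ be a smooth projective variety of dimension $n$. A {\em Chow--K\"unneth\/} (CK) {\em decomposition\/} of $X$ consists of orthogonal idempotents $\pi^0,\dots,\pi^{2n}\in A^n(X\times X)$ with sum $\Delta_X$, such that $\pi^i$ acts on cohomology as the projection onto $H^i(X)$. It is an {\em MCK decomposition\/} if the class $\sm_X\in A_n(X^3)$ of the small diagonal $\{(x,x,x)\}$ satisfies
\begin{equation}\label{mck}
\pi^k\circ\sm_X\circ(\pi^i\times\pi^j)=0\quad\text{whenever }i+j\ne k\ .
\end{equation}
\end{definition}

By the definition of composition, the left-hand side of \eqref{mck} equals $({}^t\pi^i\times{}^t\pi^j\times\pi^k)_\ast\sm_X$. Thus, if the decomposition is {\em self-dual\/} (i.e.\ ${}^t\pi^i=\pi^{2n-i}$ for all $i$), condition \eqref{mck} becomes
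\begin{equation}\label{sym}
(\pi^i\times\pi^j\times\pi^k)_\ast\sm_X=0\quad\text{whenever }i+j+k\ne4n\ .
\end{equation}

\subsection{Some intersection theory}

We list the standard facts to be used. The first four require no smoothness.

\begin{enumerate}
\item[(F1)] Push-forward along a proper surjective morphism is surjective. (Every subvariety of the target is the image of a subvariety of the same dimension.)

\item[(F2)] Let $u\colon L\to X$ be the projectivization of a rank $2$ vector bundle. Every class on $L$ has the form $u^\ast\alpha+c_1(\OO(1))\cdot u^\ast\alpha'$ \cite[Theorem 3.3]{F}.

\item[(F3)] Since $G$ is cellular, the exterior product $A_\ast(G)\otimes A_\ast(T)\to A_\ast(G\times T)$ is surjective for every scheme $T$ \cite[Example 1.10.2]{F}.

\item[(F4)] A section of a line bundle on $X$, with zero set $D$, defines a map $A_k(X)\to A_{k-1}(D)$, written $\alpha\mapsto D\cdot\alpha$. The section may vanish on entire components of $X$. This operation is additive with respect to products of sections, and compatible with proper push-forward, flat pull-back and exterior products. On cycles contained in $D$, it is the first Chern class of the line bundle \cite[Sections 2.3 and 2.5]{F}.

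\item[(F5)] Let $\mathcal X\to B$ be a smooth projective morphism to a smooth connected curve, and $0\in B$. If a class in $A^\ast(\mathcal X)$ restricts to zero on all fibres over $B\setminus\{0\}$, it also restricts to zero on the fibre over $0$ \cite[Lemma 3.2]{Vo}.
\end{enumerate}

\section{Main results}

\subsection{Cycles of small dimension}

In this subsection, $Y$ is an ordinary Gushel--Mukai fivefold.

The tangent pairs form a closed subset $F$ of a flag variety. Let $E\subset F$ be the closed subset where $\Pi\subset Y$. We give both the reduced structure; their dimensions and singularities will play no role. Let $\WW_2\subset\WW_3$ be the tautological bundles on $F$, and let
\[ u\colon L:=\PP(\WW_2)\to F\ ,\qquad p\colon P:=\PP(\WW_3)\to F \]
be the universal line and the universal plane. The evaluation map $g\colon P\to G$ restricts to a morphism $e\colon L\to Y$, which is surjective by Lemma \ref{cover}. It also sends $p^{-1}(E)$ into $Y$, so for any scheme $T$ we obtain a map
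\[ \Phi:=g_\ast p^\ast\colon\ A_{k-2}(E\times T)\ \to\ A_k(Y\times T)\ .\]

Let $R^\ast\times A_\ast(T)\subset A_\ast(Y\times T)$ be the span of the classes $b\times\beta$ with $b\in R^\ast$ and $\beta\in A_\ast(T)$. By (F3), this is the image of the map $\iota^\ast\colon A_\ast(G\times T)\to A_\ast(Y\times T)$ given by intersecting with the divisor $Y\times T$. In particular,
\begin{equation}\label{hyp}
h\cdot\gamma=\tfrac12\,\iota^\ast\iota_\ast\gamma\ \in\ R^\ast\times A_\ast(T)\qquad\text{for all }\gamma\in A_\ast(Y\times T)\ .
\end{equation}

\begin{lemma}\label{key}
For every scheme $T$ and every $k$,
\[ A_k(Y\times T)\ \subset\ R^\ast\times A_\ast(T)\ +\ \Phi\bigl(A_{k-2}(E\times T)\bigr)\ .\]
\end{lemma}

\begin{proof}
By (F1) and (F2), any class in $A_k(Y\times T)$ can be written as
\[ e_\ast u^\ast\alpha+h\cdot e_\ast u^\ast\alpha'\ ,\qquad \alpha\in A_{k-1}(F\times T),\quad \alpha'\in A_k(F\times T)\ .\]
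The second term is covered by \eqref{hyp}.

For the first term, consider the line bundle $N:=\WW_3/\WW_2$. The composition $\OO_P(-1)\to p^\ast\WW_3\to p^\ast N$ is a section $\lambda$ of $\OO_P(1)\otimes p^\ast N$ whose zero scheme is $L$, so $L\cdot p^\ast\alpha=u^\ast\alpha$. Since $\WW_2$ is orthogonal to $\WW_3$, the form $q$ descends from $\WW_3$ to $N$. This gives a section $s$ of $N^{-2}$, with zero set $E$, such that
\[ g^\ast q=\lambda^2\cdot p^\ast s\ .\]
We intersect $p^\ast\alpha$ with both sides and push forward to $Y\times T$. By (F4), the result is
\[ \iota^\ast(g_\ast p^\ast\alpha)=2\,e_\ast u^\ast\alpha+\Phi(E\cdot\alpha)\qquad\text{in }A_k(Y\times T)\ .\]
The left-hand side lies in $R^\ast\times A_\ast(T)$, which proves the lemma.
\end{proof}

\begin{proposition}\label{small}
Let $T$ be a scheme and $k<2m$. Then $A_k(Y^m\times T)$ is spanned by exterior products $b\times\beta$, where $b\in R^\ast$ is placed on one of the $m$ copies of $Y$, and $\beta$ is a class on the product of the other factors.
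\end{proposition}

\begin{proof}
We use induction on $m$, for all $T$ at once. For $m=0$ the group vanishes. For $m>0$, apply Lemma \ref{key} to the first copy of $Y$. It remains to treat the classes $\Phi(\varepsilon)$ with $\varepsilon\in A_{k-2}(E\times Y^{m-1}\times T)$. By the induction hypothesis, with $E\times T$ in place of $T$, the class $\varepsilon$ is a sum of products $b\times\beta$ with $b\in R^\ast$ on one of the other $m-1$ copies of $Y$. Finally, $\Phi(b\times\beta)=b\times\Phi(\beta)$.
\end{proof}

Lemma \ref{key} also settles the case left open in Lemma \ref{coh}:

\begin{lemma}\label{inj}
The cycle class map $R^j\to H^{2j}(Y)$ is bijective for all $j$.
\end{lemma}

\begin{proof}
Let $\kappa\in R^4$ be homologically trivial. By Lemma \ref{key} with $T=Y$, we can write
\[ \Delta_Y=\sum_i b_i\times\beta_i+\Phi(\varepsilon)\ ,\qquad b_i\in R^\ast,\quad\varepsilon\in A_3(E\times Y)\ .\]
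Multiply by the pull-back of $\kappa$ from the second factor. As $\kappa$ is a polynomial in the Chern classes of the tautological bundle, this operation is defined on $E\times Y$ and commutes with $\Phi$. It sends $\varepsilon$ into $A_{-1}(E\times Y)=0$. Pushing forward to the first factor, we find $\kappa=\sum_i\deg(\beta_i\cdot\kappa)\,b_i=0$.
\end{proof}

\subsection{MCK for GM fivefolds}

\begin{theorem}[Laterveer \cite{Lat}]\label{main}
Every Gushel--Mukai fivefold $Y$ admits an MCK decomposition.
\end{theorem}

\begin{proof}
In the first two steps, $Y$ is ordinary.

\smallskip\noindent
{\em Step 1: the projectors.} By Lemma \ref{inj} and Poincar\'e duality, the intersection pairing between $R^j$ and $R^{5-j}$ is perfect. Choose a basis $\mathcal B_j$ of $R^j$, and let $\{a^\vee\}_{a\in\mathcal B_j}$ be the dual basis of $R^{5-j}$. Put
\begin{equation}\label{proj}
\pi^{2j}:=\sum_{a\in\mathcal B_j}a^\vee\times a\ ,\qquad \pi^5:=\Delta_Y-\sum_{j=0}^5\pi^{2j}\ ,
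\end{equation}
and $\pi^i:=0$ for all other odd $i$. Duality of the bases shows that these are orthogonal idempotents, and by Lemma \ref{coh} they form a CK decomposition. They do not depend on the bases chosen, so the decomposition is self-dual. Moreover,
\begin{equation}\label{act}
(\pi^i)_\ast R^j=0\qquad\text{for }i\ne2j\ .
\end{equation}
In particular $\pi^5$ annihilates $R^\ast$, and so Proposition \ref{small} gives
\begin{equation}\label{kill}
(\pi^5\times\dots\times\pi^5)_\ast A_k(Y^m)=0\qquad\text{for }k<2m\ .
\end{equation}

\smallskip\noindent
{\em Step 2: multiplicativity.} Let $\Delta\colon Y\to Y^2$ be the diagonal embedding. We claim that for $b\in R^n$,
\begin{equation}\label{two}
(\pi^j\times\pi^k)_\ast\Delta_\ast(b)=0\qquad\text{whenever }j+k\ne10+2n\ .
\end{equation}
If one index is even, we may assume by symmetry that $j=2l$. The class in \eqref{two} is then
\[ \sum_{a\in\mathcal B_l}a\times(\pi^k)_\ast(a^\vee\cdot b)\ ,\]
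which vanishes by \eqref{act} since $a^\vee\cdot b\in R^{5-l+n}$. There remains the case $j=k=5$, $n\ge1$. For $n=1$, the class $\Delta_\ast(b)$ is a multiple of $h\cdot\Delta_Y$, so by \eqref{hyp} it lies in $R^\ast\times A_\ast(Y)$, which is annihilated by $\pi^5\times\pi^5$. For $n\ge2$, it has dimension $5-n<4$, and \eqref{kill} applies. This proves the claim.

We now check \eqref{sym}, so let $i+j+k\ne20$. If one index is even, we may assume by symmetry that $i=2l$. Then
\[ (\pi^i\times\pi^j\times\pi^k)_\ast\sm_Y=\sum_{a\in\mathcal B_l}a\times(\pi^j\times\pi^k)_\ast\Delta_\ast(a^\vee)\ ,\]
which vanishes by \eqref{two} with $n=5-l$. The only case left is $i=j=k=5$. Here \eqref{kill} applies, because $\sm_Y$ has dimension $5<6$.

\smallskip\noindent
{\em Step 3: special fivefolds.} Let $Y=CG\cap\{f_0=0\}\cap Q$ be special. Choose a linear form $f_1$ that does not vanish at the vertex, and put
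\[ Y_t:=CG\cap\{f_0+tf_1=0\}\cap Q\ .\]
The fibre $Y_0=Y$ is a transverse intersection inside the smooth locus of $CG$. Hence the $Y_t$ form a smooth projective family $\YY\to B$ over a Zariski open neighbourhood $B\subset\mathbb A^1$ of $0$. Projection from the vertex gives a morphism $\YY\to G$, and $Y_t$ is ordinary for $t\ne0$.

Choose the classes $a,a^\vee$ on one ordinary fibre, lift them to $G$, and pull them back to $\YY$. Intersection numbers and Betti numbers are constant in the family. So on every fibre these classes give dual bases of the even cohomology, and the odd cohomology sits in degree $5$. Formula \eqref{proj} therefore defines classes on $\YY\times_B\YY$ which restrict to a CK decomposition of every $Y_t$. For $t\ne0$, this is the decomposition of Step 1. The cycles in \eqref{mck} are restrictions of classes on $\YY\times_B\YY\times_B\YY$, and they vanish for $t\ne0$ by Step 2. By (F5), they vanish for $t=0$.
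\end{proof}

\begin{remark}
For ordinary $Y$, Proposition \ref{small} with $m=1$ and Lemma \ref{inj} show that $A_0(Y)=\QQ h^5$ and $A_1(Y)=\QQ h^4$. These equalities are an input to the criterion of \cite{Lat}; here they are a by-product.
\end{remark}

\section{The small diagonal}

The theorem can be summarized in one relation, analogous to the one found for K3 surfaces in \cite{BV}.

\begin{corollary}
Let $Y$ be a Gushel--Mukai fivefold, with $a$, $a^\vee$ and $\pi^5$ as in the proof of Theorem \ref{main}, and put $o:=h^5/10$. Then
\[ \sm_Y=o_1\cdot\pi^5_{23}+o_2\cdot\pi^5_{13}+o_3\cdot\pi^5_{12}+\sum_{a,b,c}\deg(a^\vee\cdot b^\vee\cdot c^\vee)\ a\times b\times c\qquad\text{in }A^{10}(Y^3)\ ,\]
where subscripts denote pull-back from the indicated factors, and $a,b,c$ run through $\bigcup_j\mathcal B_j$.
\end{corollary}

\begin{proof}
As in Step 3, we may assume that $Y$ is ordinary. Write $\sm_Y$ as the sum of the classes $(\pi^i\times\pi^j\times\pi^k)_\ast\sm_Y$. The terms with three even indices add up to the last sum in the statement. By \eqref{sym}, the only other non-zero terms are those where $(i,j,k)$ is a permutation of $(10,5,5)$. Since $\pi^{10}=[Y]\times o$, we have
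\[ (\pi^{10}\times\pi^5\times\pi^5)_\ast\sm_Y=o\times(\pi^5\times\pi^5)_\ast\Delta_Y=o\times\pi^5\ .\qedhere\]
\end{proof}

\end{document}
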